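\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\go}{G^0}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded trace for principal groupoid $C^*$-algebras]
{Bounded trace for principal groupoid $C^*$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a principal groupoid which is second countable, locally compact
and Hausdorff, and which carries a Haar system. We give a short proof of the
theorem of Clark and an Huef that $C^*(G)$ has bounded trace exactly when $G$
is integrable. Both implications come from one formula for Hilbert--Schmidt
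norms in the regular representations.
\end{abstract}

\maketitle

\section{Introduction}

Consider a free action of a locally compact group $H$ on a locally compact
space $X$. How often the orbits return to compact sets is reflected in the
trace properties of the crossed product $C_0(X)\rtimes H$. Green showed that
continuous trace corresponds to properness of the action
\cite[Theorem~17]{green}, and an Huef showed that bounded trace corresponds to
integrability in the sense of Rieffel \cite{rieffel}; see
\cite[Theorem~4.8]{aH02}. Both results extend to principal groupoids. The first
extension is due to Muhly and Williams \cite[Theorem~2.3]{MW90}, and the second
to Clark and an Huef \cite[Theorem~4.4]{CaH08}. Our purpose is to give a short
proof of the second (see Theorem~\ref{thm-main}).

The proof in \cite{CaH08} goes through the orbit space in both directions. For
an integrable groupoid, Clark and an Huef show that the orbits are locally
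closed, and then use Clark's identification of the spectrum of $C^*(G)$ with the
orbit space \cite[Proposition~5.1]{C}, which rests on Ramsay's Mackey--Glimm
dichotomy \cite{ramsay}. For a non-integrable groupoid, they reduce to closed
orbits using \cite[Theorem~4.1]{C} and find a sequence which converges $k$-times
in the orbit space for every $k$. They then adapt a delicate construction from
\cite{MW90} to get an element of the Pedersen ideal with unbounded trace. Their
later treatment of twisted groupoids \cite[\S4]{CaH12} follows the same plan.
Hazlewood and an Huef \cite{HaH}, building on work of Archbold and Deicke
\cite{AD}, instead pass from $k$-times convergence to multiplicity numbers of
representations.

We need none of these steps. Our main tool is a formula for the Hilbert--Schmidt
norm of a product $ag$ in a regular representation, where $a\in C^*(G)$ and
$g\in C_c(G)$ (see Lemma~\ref{lem-HS}). For $a\in C_c(G)$ this is a known kernel
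computation \cite[Proposition~4.1]{MW92}, \cite[\S4]{CaH08}. The point is that
it holds for every $a$, so it applies to the square root of any bounded-trace
element, and integrability can be read off at once. For the converse, we show by
a direct estimate that the regular representations of an integrable groupoid
separate the points of $C^*(G)$ (see Lemma~\ref{lem-faithful}). This makes it
unnecessary to determine the spectrum. Apart from the construction of $C^*(G)$,
the only result we quote is the lower semicontinuity of the trace on the
spectrum of a $C^*$-algebra.

\section{Preliminaries}

Let $A$ be a $C^*$-algebra with spectrum $\hat A$. A positive $b\in A$ is a
\emph{bounded-trace element} if $\sup_{\pi\in\hat A}\tr(\pi(b))<\infty$, and $A$
has \emph{bounded trace} if these elements span a dense subspace. For each
positive $b\in A$, the function $\pi\mapsto\tr(\pi(b))$ from $\hat A$ to
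$[0,\infty]$ is lower semicontinuous \cite[Proposition~3.5.9]{dix}. By the
definition of the topology on $\hat A$, a subset $S$ with
$\bigcap_{\pi\in S}\ker\pi=\{0\}$ is dense. So for such $S$ and every $b\geq0$,
\begin{equation}\label{eq-lsc}
\sup_{\pi\in\hat A}\tr(\pi(b))=\sup_{\pi\in S}\tr(\pi(b)).
\end{equation}
We write $\|T\|_2=\tr(T^*T)^{1/2}\in[0,\infty]$ for the Hilbert--Schmidt norm of
a bounded operator $T$; thus $\|T^*\|_2=\|T\|_2$ and
$\|TR\|_2\leq\|T\|_2\|R\|$. Inner products are linear in the first variable, and
$1_K$ is the indicator function of $K$.

From now on $G$ denotes a second countable, locally compact, Hausdorff groupoid
with unit space $\go$, range and source maps $r$ and $s$, and a left Haar system
$\{\lambda^x:x\in\go\}$. It is \emph{principal} if each element is determined by
its range and source. Put $G_x=s^{-1}(\{x\})$ and
$\lambda_x(E)=\lambda^x(E^{-1})$. In terms of the Radon measures $\lambda_x$,
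the axioms for a Haar system say that
\begin{enumerate}
\item $\supp\lambda_x=G_x$;
\item $x\mapsto\int f\,d\lambda_x$ is continuous for each $f\in C_c(G)$; and
\item for each $\alpha\in G$, the map $\gamma\mapsto\gamma\alpha$ from
$G_{r(\alpha)}$ to $G_{s(\alpha)}$ carries $\lambda_{r(\alpha)}$ to
$\lambda_{s(\alpha)}$.
\end{enumerate}
We refer to (3) as \emph{invariance}. The space $C_c(G)$ is a normed $*$-algebra
with
\begin{gather*}
f*g(\gamma)=\int f(\gamma\alpha^{-1})g(\alpha)\,d\lambda_{s(\gamma)}(\alpha),
\qquad f^*(\gamma)=\overline{f(\gamma^{-1})},\\
\|f\|_I=\sup_{x\in\go}\max\Big\{\int|f|\,d\lambda_x,\ \int|f|\,d\lambda^x\Big\}.
\end{gather*}
The full groupoid $C^*$-algebra $C^*(G)$ is the completion of $C_c(G)$ in the
largest $C^*$-norm satisfying $\|f\|\leq\|f\|_I$. For $x\in\go$, the
\emph{regular representation} $L^x$ of $C^*(G)$ on the separable Hilbert space
$\HH_x=L^2(G_x,\lambda_x)$ is determined by
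\begin{equation}\label{eq-L}
L^x(f)\xi(\gamma)=\int f(\gamma\alpha^{-1})\xi(\alpha)\,d\lambda_x(\alpha)
\qquad(f\in C_c(G),\ \xi\in\HH_x).
\end{equation}
See \cite[\S II.1]{renault} for these constructions. The next lemma is
\cite[Lemma~2.4]{MW90}. We include a proof, since it is the only place where
principality enters.

\begin{lemma}\label{lem-irred}
If $G$ is principal, then $L^x$ is non-zero and irreducible for every $x\in\go$.
\end{lemma}

\begin{proof}
Since $\HH_x\neq\{0\}$, it suffices to find, for any non-zero
$\xi,\eta\in\HH_x$, some $f\in C_c(G)$ with $(L^x(f)\xi\mid\eta)\neq0$. Indicator
functions of compact sets span a dense subspace of $\HH_x$, so there are compact
$K,K'\subseteq G_x$ with $(\xi\mid1_K)\neq0$ and $(1_{K'}\mid\eta)\neq0$. Since
$G$ is locally compact and metrizable, there are $f_n\in C_c(G)$ which decrease
pointwise to the indicator function of the compact set $K'K^{-1}$.

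By principality $r$ is injective on $G_x$. Hence $\gamma,\alpha\in G_x$ are
determined by $\gamma\alpha^{-1}$, whose range and source are $r(\gamma)$ and
$r(\alpha)$. It follows that
$f_n(\gamma\alpha^{-1})\to1_{K'}(\gamma)1_K(\alpha)$. The function
$f_1(\gamma\alpha^{-1})|\xi(\alpha)\eta(\gamma)|$ has the finite integral
$(L^x(f_1)|\xi|\mid|\eta|)$, so dominated convergence gives
\[
(L^x(f_n)\xi\mid\eta)
=\iint f_n(\gamma\alpha^{-1})\xi(\alpha)\overline{\eta(\gamma)}
\,d\lambda_x(\alpha)\,d\lambda_x(\gamma)
\to(\xi\mid1_K)(1_{K'}\mid\eta)\neq0.\qedhere
\]
\end{proof}

\section{Integrable groupoids and the regular representations}

We begin with the definition of Clark and an Huef
\cite[Definition~3.1]{CaH08}.

\begin{defn}\label{defn-int}
The groupoid $G$ is \emph{integrable} if
\[
c_N:=\sup_{x\in N}\lambda^x(s^{-1}(N))
\]
is finite whenever $N\subseteq\go$ is compact. (We put $c_\emptyset=0$.)
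\end{defn}

\begin{remark}
As observed in \cite[\S3]{CaH08}, the same bound holds at every unit:
\begin{equation}\label{eq-all}
\lambda^x(s^{-1}(N))=\lambda_x(r^{-1}(N))\leq c_N\qquad(x\in\go).
\end{equation}
Indeed, if $\lambda_x(r^{-1}(N))\neq0$, then there is $\alpha\in G_x$ with
$r(\alpha)\in N$, and invariance gives
$\lambda_x(r^{-1}(N))=\lambda_{r(\alpha)}(r^{-1}(N))$.
\end{remark}

For $g\in C_c(G)$ and $\alpha\in G$, define the \emph{translate}
$g_\alpha\in\HH_{s(\alpha)}$ by
\[
g_\alpha(\gamma)=g(\gamma\alpha^{-1}).
\]
Finitely many disjointly supported translates serve as test vectors in
\cite[\S4]{CaH08} and \cite[Proposition~3.2]{HaH}. We will instead integrate
over all the translates, so that no disjointness is needed.

For a unit $x$, the vector $g_x$ is the restriction of $g$ to $G_x$, and such
restrictions are dense in $\HH_x$. The function $x\mapsto\|g_x\|$ is continuous
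by the continuity of the Haar system, and it vanishes off the compact set
$s(\supp g)$; we write $m_g$ for its maximum. For $f,g\in C_c(G)$,
$\alpha\in G_x$ and $\xi\in\HH_x$ we have
\begin{equation}\label{eq-translates}
\|g_\alpha\|=\|g_{r(\alpha)}\|,\qquad
L^x(f)g_\alpha=(f*g)_\alpha,\qquad
\big(L^x(g)^*\xi\big)(\alpha)=(\xi\mid g_\alpha).
\end{equation}
The first two identities follow from invariance, and the third is \eqref{eq-L}
applied to $g^*$.

\begin{lemma}\label{lem-HS}
Let $a\in C^*(G)$ and $g\in C_c(G)$, and put $\phi_{a,g}(y)=\|L^y(a)g_y\|^2$ for
$y\in\go$. Then $\phi_{a,g}\in C_c(\go)$, and for every $x\in\go$,
\begin{equation}\label{eq-HS}
\|L^x(ag)\|_2^2=\int\phi_{a,g}(r(\alpha))\,d\lambda_x(\alpha),
\end{equation}
where both sides may be infinite.
\end{lemma}

\begin{proof}
Choose $f_n\in C_c(G)$ converging to $a$. By \eqref{eq-translates} we have
$\|g_\alpha\|\leq m_g$ and
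$\|L^{s(\alpha)}(f_n)g_\alpha\|=\|(f_n*g)_{r(\alpha)}\|$ for all $\alpha\in G$.
Therefore
\[
\Big|\,\|L^{s(\alpha)}(a)g_\alpha\|-\|(f_n*g)_{r(\alpha)}\|\,\Big|
\leq m_g\|a-f_n\|.
\]
Taking $\alpha$ to be a unit shows that the continuous functions
$y\mapsto\|(f_n*g)_y\|$ converge uniformly to $\phi_{a,g}^{1/2}$. So
$\phi_{a,g}$ is continuous, and it vanishes off $s(\supp g)$. For general
$\alpha$, letting $n\to\infty$ now gives
\begin{equation}\label{eq-phi}
\|L^{s(\alpha)}(a)g_\alpha\|^2=\phi_{a,g}(r(\alpha)).
\end{equation}

Put $T=L^x(a)$ and let $\{e_i\}$ be an orthonormal basis for $\HH_x$. By the
third identity in \eqref{eq-translates}, monotone convergence and Parseval's
identity,
\begin{align*}
\|TL^x(g)\|_2^2=\sum_i\|L^x(g)^*T^*e_i\|^2
&=\sum_i\int|(e_i\mid Tg_\alpha)|^2\,d\lambda_x(\alpha)\\
&=\int\|Tg_\alpha\|^2\,d\lambda_x(\alpha).
\end{align*}
Substituting \eqref{eq-phi} gives \eqref{eq-HS}.
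\end{proof}

The next lemma says that the full and reduced $C^*$-algebras of an integrable
groupoid coincide. For principal groupoids this also follows from the
description of the spectrum used in \cite{CaH08}. The direct argument below is
in the spirit of Godement's theorem that square-integrable positive-definite
functions on a group are coefficients of the regular representation
\cite[\S13.8]{dix}.

\begin{lemma}\label{lem-faithful}
If $G$ is integrable, then $\bigcap_{x\in\go}\ker L^x=\{0\}$.
\end{lemma}

\begin{proof}
For $a\in C^*(G)$ write $\|a\|_r=\sup_x\|L^x(a)\|$, so that $\|a\|_r\leq\|a\|$.
Let $f,g\in C_c(G)$, and put $N=s(\supp g)$ and $h=g^**f*g$. For $x\in\go$ and
$\alpha\in G_x$,
\[
h(\alpha)=\int\overline{g(\gamma\alpha^{-1})}\,(f*g)(\gamma)\,d\lambda_x(\gamma)
=(L^x(f)g_x\mid g_\alpha).
\]
By the Cauchy--Schwarz inequality and \eqref{eq-translates},
\[
|h(\alpha)|\leq\|f\|_r\,\|g_{s(\alpha)}\|\,\|g_{r(\alpha)}\|
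\leq m_g^2\,\|f\|_r\,1_N(s(\alpha))\,1_N(r(\alpha)).
\]
Integrating against $\lambda_x$ and $\lambda^x$ and using \eqref{eq-all}, we get
$\|h\|\leq\|h\|_I\leq c_Nm_g^2\|f\|_r$. Since $C_c(G)$ is dense in $C^*(G)$, it
follows that
\[
\|g^*bg\|\leq c_Nm_g^2\,\|b\|_r\qquad(b\in C^*(G)).
\]
Now suppose that $\|a\|_r=0$. Taking $b=a^*a$ shows that $ag=0$ for every
$g\in C_c(G)$. Letting $g\to a^*$ gives $aa^*=0$, and so $a=0$.
\end{proof}

\section{Integrability of $G$ and bounded trace for $C^*(G)$}

\begin{prop}\label{prop-necessary}
Let $G$ be principal, and suppose that $C^*(G)$ has bounded trace. Then $G$ is
integrable.
\end{prop}

\begin{proof}
Fix $z\in\go$. Since $L^z\neq0$ and the bounded-trace elements span a dense
subspace, there is a bounded-trace element $b$ with $L^z(b)\neq0$. By
Lemma~\ref{lem-irred}, $M:=\sup_{x\in\go}\tr(L^x(b))$ is finite. Put
$a=b^{1/2}$. Then $L^z(a)\neq0$, so there is $g\in C_c(G)$ with
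$L^z(a)g_z\neq0$, and after scaling $g$ we may assume that $\phi_{a,g}(z)>1$. By
Lemma~\ref{lem-HS}, $U=\{y\in\go:\phi_{a,g}(y)>1\}$ is an open neighborhood of
$z$, and for every $x\in\go$,
\[
\lambda_x(r^{-1}(U))
\leq\int\phi_{a,g}(r(\alpha))\,d\lambda_x(\alpha)
=\|L^x(ag)\|_2^2
\leq\|L^x(a)\|_2^2\,\|g\|^2\leq M\|g\|^2.
\]
Any compact $N\subseteq\go$ is covered by finitely many such sets $U$, and hence
$c_N<\infty$.
\end{proof}

\begin{prop}\label{prop-sufficient}
Let $G$ be principal and integrable. Then $C^*(G)$ has bounded trace.
\end{prop}

\begin{proof}
Let $a\in C^*(G)$ and $g\in C_c(G)$, and put $N=\supp\phi_{a,g}$. By
Lemma~\ref{lem-HS} and \eqref{eq-all},
\[
\tr\big(L^x((ag)^*(ag))\big)=\|L^x(ag)\|_2^2
\leq c_N\|\phi_{a,g}\|_\infty<\infty\qquad(x\in\go).
\]
Lemmas~\ref{lem-irred} and~\ref{lem-faithful} allow us to apply \eqref{eq-lsc}
to $S=\{L^x:x\in\go\}$, so $(ag)^*(ag)$ is a bounded-trace element. Given a
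positive $b\in C^*(G)$, take $a=b^{1/4}$ and let $g\to a$; then
$(ag)^*(ag)\to b$. Thus the bounded-trace elements are dense in the positive
cone, which spans $C^*(G)$.
\end{proof}

The two propositions together give the theorem of Clark and an Huef.

\begin{thm}\label{thm-main}
For a second countable, locally compact, Hausdorff, principal groupoid $G$ with
a left Haar system, the following are equivalent:
\begin{enumerate}
\item $G$ is integrable;
\item $C^*(G)$ has bounded trace.
\end{enumerate}
\end{thm}

\begin{remark}
Clark and an Huef also prove that an integrable principal groupoid has closed
orbits (\cite[Lemma~3.9]{CaH08}, completed by \cite[Lemma~4.1]{CaH12}). We did
not need this, but the translates give it quickly. Suppose that
$\alpha_n\in G_z$ and $r(\alpha_n)\to y\notin r(G_z)$. Then $\{\alpha_n\}$ has
no convergent subsequence. Choose $g\in C_c(G)$ with $0\leq g\leq1$ and
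$g(y)=1$, so that $\|g_y\|>0$. For each $\gamma\in G_z$, the sequence
$\{\alpha_n\}$ eventually lies outside the compact set $(\supp g)^{-1}\gamma$,
so $g_{\alpha_n}\to0$ pointwise. Each $g_{\alpha_n}$ vanishes off
$r^{-1}(r(\supp g))$, which has finite $\lambda_z$-measure by \eqref{eq-all}.
Dominated convergence now gives
$\|g_y\|=\lim\|g_{r(\alpha_n)}\|=\lim\|g_{\alpha_n}\|=0$, a contradiction.
\end{remark}

\end{document}
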